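\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\model}{\boldsymbol{\eta}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}

\title{Near-Optimal Simulation Experiment Design for Calibration\\ in Any Number of Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent To calibrate an expensive simulation model, one must decide where to run it and how many waves of runs to use. We answer both questions, up to polynomial factors, for every Gaussian process prior. We study the design that draws each wave of parameters from the current emulated posterior and runs the simulator at the field data design inputs. With $T$ waves, it matches every other $T$-wave design for posterior estimation and for all bounded Lipschitz losses at once. The number of runs grows by a factor polynomial in $T$, the inverse tolerance, the number of field observations, and the logarithms of the evidence and the signal-to-noise ratio. The factor has no other dependence on the kernel or the dimension. The same $T$ waves match every fully sequential design at a further factor $e^{\I/T}$, where $\I$ is the information that the field data carry about the parameter. This exponent is sharp, already for the exponential kernel. Thus, up to polynomial factors, active learning saves at most a factor $e^{\I}$ over a one-shot design, and $\I/\log\I$ waves recover the saving.
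\end{abstract}

\noindent\textbf{Keywords:} acquisition, Bayesian calibration, emulation, history matching, parallel design

\section{Introduction}

A simulation model can be used for prediction only after its unknown parameters have been inferred from field observations. When runs are expensive, Bayesian calibration replaces the simulator with a Gaussian process (GP) emulator \citep{KO}. The posterior often occupies a small and unknown part of the parameter space, so a space-filling design can spend nearly all of its runs in the wrong place.

Active learning uses earlier runs to place later ones. Many acquisition functions have been proposed for this purpose \citep{SN,JGVM,SPW,LHG}; see \citet{RDH} for a review. \citet{Surer} derives expected integrated variance (EIVAR) criteria that choose a design input and a parameter together. In her experiments, the acquired parameters gather where the posterior is high. The acquired design inputs align with those of the field data, as \citet{Ranjan} had suggested, and unseen design inputs become useful when the goal is field prediction. She leaves the effect of batch size open. This matters because large simulators are usually run in a few parallel batches, called waves in history matching \citep{VGB}.

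Three questions follow. How far is a practical design from the best possible one? How much can sequential design save over a one-shot design? How many waves does that saving require?

Existing theory addresses convergence. \citet{ST} and \citet{HSTZ} bound the posterior error by the emulator error, and the latter work shows the benefit of weighting the design by the posterior. \citet{BBG} and \citet{LHG} prove consistency of uncertainty reduction rules. \citet{KS} and \citet{Li} obtain rates for sequential rules under smoothness assumptions. These results do not compare a design with the best one for the problem at hand. Such comparisons are known under adaptive submodularity \citep{GK}, including one for posterior sampling \citep{Kan}. For stochastic submodular cover with target value $Q$, \citet{AAK} and \citet{GGN} show that using only $T$ rounds costs a factor of about $Q^{1/T}$. These are the closest analogues of our second theorem. They require diminishing returns, or a finite list of scenarios whose size enters the bound. GP problems need not have diminishing returns \citep{WSK}: one run may be worthless until another reveals a component that the two share.

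We answer the three questions for an arbitrary GP prior and a general likelihood. The design is a familiar heuristic \citep{LM,Fer}: sample parameters from the current approximate posterior, run the simulator there, and repeat. Theorem~\ref{thm:same} shows that, for every $T$, this design is within a polynomial factor of the best $T$-wave design. Theorem~\ref{thm:trade} shows that $T$ waves are within a further factor $e^{\I/T}$ of the best fully sequential design. Theorem~\ref{thm:lower} shows that no design can improve this exponent. To our knowledge, these are the first guarantees for calibration that hold for every number of waves. Our constants are large, so the results describe how the cost scales and do not prescribe run sizes.

The proofs show that after $T$ waves the competing design could be run on the emulator instead of the simulator, at almost no loss. We borrow three standard ideas: the log-determinant potential \citep{SKKS}, the exchangeability of the true parameter and a posterior draw \citep{RV16}, and comparison with a noisy version of the target \citep{RV22}. The new step is an induction that carries this property of the emulator from one wave to the next.

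Section~\ref{sec:back} fixes the model. Section~\ref{sec:main} gives the two guarantees and the lemmas behind them. Section~\ref{sec:lower} gives the matching lower bound, and Section~\ref{sec:conc} discusses limitations. All proofs are in the appendix.

\section{Background}\label{sec:back}

\subsection{Sequential Experimental Design}

A deterministic simulator returns a scalar $\eta(x,\theta)$ for a design input $x\in\mathcal X$ and a parameter $\theta\in\Theta$. Both spaces are Borel subsets of Euclidean spaces of any dimension. One evaluation is a \emph{run}. A \emph{wave} is a set of runs whose inputs are fixed before any of their outputs is seen. Field data $\y$ have been collected at $x_1^f,\dots,x_d^f$, and the vector
\[
\model(\theta)=\big(\eta(x_1^f,\theta),\dots,\eta(x_d^f,\theta)\big)^\top
\]
costs $d$ runs. Let $\D_t$ be the simulation data after $t$ waves, and let $q_t$ be the emulated posterior defined in \eqref{eq:q}.

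\medskip
\noindent\textbf{Algorithm 1 (posterior sampling in waves).} Given $T$ and $m$, set $\D_0=\emptyset$. For $t=1,\dots,T$:
\begin{enumerate}
\item \emph{Draw} $M_t$ uniformly from $\{1,\dots,m\}$.
\item \emph{Draw} $\theta_1,\dots,\theta_{M_t}$ independently from $q_{t-1}$.
\item \emph{Evaluate} $\model(\theta_1),\dots,\model(\theta_{M_t})$ in parallel, and add the inputs and outputs to $\D_{t-1}$ to form $\D_t$.
\end{enumerate}
Return $\D_T$ and $q_T$.
\medskip

The algorithm uses at most $Tmd$ runs. The wave size is random because the proof controls an average over sizes. Step 3 may include any further runs chosen from $\D_{t-1}$, for example by EIVAR, and all our guarantees remain valid.

\subsection{Bayesian Calibration}

The data $\y$ are fixed throughout. Let $p$ be the prior distribution of $\theta$. All densities on $\Theta$ are taken with respect to $p$. We assume that the likelihood, up to a constant, is
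\[
L(\theta)=\psi(\theta,\model(\theta)),\qquad 0\le\psi\le1,\qquad |\psi(\theta,\xi)-\psi(\theta,\xi')|\le K|\xi-\xi'|.
\]
For normal errors with covariance $\Sigma$, which may include a GP discrepancy, we take $\psi=\exp\{-\frac12(\y-\xi)^\top\Sigma^{-1}(\y-\xi)\}$ and $K=\|\Sigma^{-1/2}\|$. Student and Laplace errors are also covered, and unknown parameters of the error distribution may be included in $\theta$. With unlimited runs one would obtain the posterior
\[
\pi_\eta(\theta)=L(\theta)/Z,\qquad Z=\int L\,dp .
\]

\subsection{Gaussian Process Model}

We write the GP prior as $\eta(z)=\mu(z)+g(\phi(z))$ for $z=(x,\theta)$, with $\mu$ and $\phi$ measurable. Here $\phi$ takes values in a separable Hilbert space $H$, and $g$ is isonormal on $H$: it is centered Gaussian with $\operatorname{Cov}(g(h),g(h'))=\langle h,h'\rangle$. Every continuous kernel has such a representation. We use a jointly measurable version of $g$. We also use the standard fact that conditioning on sequentially chosen values of $g$ gives the same formulas as conditioning on fixed ones \citep[see][]{BBG}.

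Let $\Pb_0$ be the law under which $\theta\sim p$, the process $g$, and all auxiliary randomness are independent. Conditioning on the field data gives the law $\Pb$, where
\begin{equation}\label{eq:P}
\frac{d\Pb}{d\Pb_0}=e^{\Lambda}L(\theta),\qquad \Lambda=-\log\E_0 Z<\infty .
\end{equation}
Under $\Pb$, the parameter $\theta$ has density $\pi_\eta$ given $g$ and the auxiliary randomness. Given only $\D_t$, it has density
\begin{equation}\label{eq:q}
q_t(\theta')\propto \E_0[L(\theta')\mid\D_t].
\end{equation}
(Set $q_t=1$ on the $\Pb$-null event that the normalizer vanishes.) Let $\mu_t(\theta')$ and $S_t(\theta')$ be the emulator mean and covariance of $\model(\theta')$. For normal errors, $q_t(\theta')$ is proportional to the ${\rm N}(\mu_t(\theta'),\Sigma+S_t(\theta'))$ density at $\y$. This is the posterior prediction of \citet[Lemma 3.1]{Surer}.

Assume $v^2=\int\tr S_0\,dp<\infty$. For a tolerance $\delta\in(0,1)$, put
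\[
A=d+\Lambda+\log\frac{12(1+Kv)}{\delta}.
\]
For normal errors, Jensen's inequality gives
\[
\Lambda\le\frac12\int\Big\{\log\det(\Id+\Sigma^{-1}S_0)+(\y-\mu_0)^\top(\Sigma+S_0)^{-1}(\y-\mu_0)\Big\}\,dp .
\]
Unless the data conflict with the prior, $A$ is therefore at most about $d$ times the logarithm of the signal-to-noise ratio.

\section{Acquisition by Posterior Sampling}\label{sec:main}

\subsection{Guarantees}

A \emph{measurement} is a value $g(h)$ for any $h\in H$. It can be a run at any input, a derivative, an average of outputs, or a low-fidelity output that is jointly Gaussian with $\eta$. A \emph{competitor} is a procedure that makes at most $n$ measurements. Each choice may depend on the model, on $\y$, on a random seed, and on earlier outcomes. A competitor has $T$ waves if its measurements form $T$ batches, each determined before its own outcomes are seen. EIVAR is a competitor, and so is a Bayes-optimal design found by dynamic programming.

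A \emph{loss} is a function $\ell(a,\theta,\model(\theta))\in[0,1]$ of an action $a$ that is $K$-Lipschitz in its last argument. Any $[0,1]$-valued function of $(a,\theta)$ qualifies. Write $\TV$ for total variation distance. We say that Algorithm 1 \emph{$\delta$-matches} a competitor if the following both hold.
\begin{enumerate}
\item[(i)] For every estimate $\hat\pi$ computed by the competitor,
\[
\E\TV(\pi_\eta,q_T)\le2\,\E\TV(\pi_\eta,\hat\pi)+\delta .
\]
\item[(ii)] For every loss and every decision rule of the competitor, some rule based on $\D_T$ has expected loss at most $\delta$ larger.
\end{enumerate}

\begin{theorem}[Same number of waves]\label{thm:same}
Let $T\ge1$. If
\[
m\ge 4A^2(6T/\delta)^3\,n,
\]
then Algorithm 1 with $T$ waves $\delta$-matches every competitor with $T$ waves and $n$ measurements.
\end{theorem}

The algorithm has no lookahead, does not know the loss, and runs only at the field data design inputs. Yet no design with the same number of waves can save more than a polynomial factor in runs. In particular, the alignment observed by \citet{Ranjan} and \citet{Surer} never costs more than this factor.

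To compare different numbers of waves, let $\I$ be any number with
\begin{equation}\label{eq:I}
\Pb\big(\log\pi_\eta(\theta)>\I\big)\le\delta/8,\qquad \I\ge0 .
\end{equation}
The mean of $\log\pi_\eta(\theta)$ is the expected Kullback--Leibler divergence of the posterior from the prior. If the posterior is the prior restricted to a set of prior probability $f$, one can take $\I=\log(1/f)$. The choice $\I=A$ is always allowed, because $\pi_\eta\le1/Z$ and $\Pb(Z<ce^{-\Lambda})=e^\Lambda\E_0[Z;Z<ce^{-\Lambda}]\le c$.

\begin{theorem}[Fewer waves]\label{thm:trade}
Let $T\ge1$ and $B=(8e^{\I}/\delta)^{1/T}$. If
\[
m\ge 4A^2(48T/\delta)^4\,B\,n,
\]
then Algorithm 1 with $T$ waves $\delta$-matches every competitor with $n$ measurements, including fully sequential ones.
\end{theorem}

For $T=1$, this says that active learning saves at most a factor $e^{\I}$ over a one-shot design, up to polynomial factors. For $1\le\I\le A$ and $T=\lceil\I/\log A\rceil$, we have $B\le8A/\delta$. Every sequential design, however long, can therefore be matched in this many waves with $n\cdot\mathrm{poly}(A/\delta)$ runs.

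Both theorems cover field prediction. The proofs use only that $\model(\theta)$ consists of runs whose inputs are measurable functions of $\theta$. Append to $\theta$ an independent random design input $x$, and append $\eta(x,\theta)$ to $\model(\theta)$. Then $d$ increases by one, while $\Lambda$ and $\I$ are unchanged. An action is now a function $\hat y(\cdot)$, and (ii) applies to losses such as $\min\{1,K|\hat y(x)-\eta(x,\theta)|\}$. Algorithm 1 then adds one run at an unseen design input to each group of $d$ aligned runs.

\subsection{Replacing the Simulator by the Emulator}

Fix a competitor. By Gram--Schmidt, and by skipping redundant measurements, we may assume that it measures orthonormal vectors $e_1,e_2,\dots$. This preserves its waves. For the analysis only, we run it on a slightly perturbed simulator
\[
g'=\sqrt{1-\alpha}\,g+\sqrt\alpha\,g'',\qquad \sqrt\alpha=\frac{\delta e^{-\Lambda}}{12(1+Kv)},
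\]
where $g''$ is an independent isonormal process. Note that $\log(1/\alpha)\le2A$. Let $X$ be the competitor's transcript, consisting of its seed and outcomes. Put $\G_t=\sigma(\theta,\model(\theta),\D_t)$ and
\[
\nu_t=\Pb(X\in\cdot\mid\G_t),\qquad \gamma_t=\Pb_0(X\in\cdot\mid\D_t),\qquad s_t(X)=\TV(\nu_t,\gamma_t).
\]
One can sample from $\gamma_t$ without new runs, by applying the competitor to a perturbed draw from the emulator. So $s_t(X)$ measures how well the emulator stands in for the simulator.

\begin{lemma}\label{lem:red}
If $\E s_T(X)\le3\delta/8$, then Algorithm 1 $\delta$-matches the competitor.
\end{lemma}

We control $s_t$ geometrically. The pair $(g,g'')$ is an isonormal process $G$ on $H\oplus H$, and we identify $H$ with $H\oplus\{0\}$. The competitor observes $G(\tilde e_k)$, where $\tilde e_k=(\sqrt{1-\alpha}\,e_k,\sqrt\alpha\,e_k)$. Let $Q_t$ project onto the orthogonal complement of the vectors $\phi(z)$ with $z$ an input in $\D_t$. Define
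\[
U_t(\theta')=\operatorname{span}_i\{Q_t\phi(x_i^f,\theta')\},\qquad V_t=\operatorname{span}_k\{Q_t\tilde e_k\},\qquad o_t(\theta')=\tr\big(P_{U_t(\theta')}P_{V_t}\big),
\]
where $P_W$ is the orthogonal projection onto $W$. The \emph{overlap} $o_t(\theta')$ is the sum of the squared canonical correlations, under the emulator, between $\model(\theta')$ and the competitor's measurements. It depends on $X$ only through the vectors $e_k$, and it cannot decrease as measurements are added.

Fix $\varepsilon\in(0,1)$ and put
\[
w=\frac{\varepsilon^2}{2A},\qquad \kappa=\frac{4A^2n}{m\varepsilon^2},\qquad O_t(\theta')=\{o_t(\theta')>w\}.
\]
Given $\theta$ and $\D_t$, the \emph{stopped transcript} is $X$ cut off just before the first measurement that would raise $o_t(\theta)$ above $w$. It determines whether $O_t(\theta)$ occurs. The next two lemmas say that a small overlap makes the emulator a good substitute, and that a wave makes the overlap small.

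\begin{lemma}\label{lem:tv}
There is a $\G_t$-measurable $\beta_t$ with $\E\beta_t\le\varepsilon$ such that $|\nu_t(F)-\gamma_t(F)|\le\beta_t$ for every event $F$ determined by the stopped transcript. Moreover, $s_t(X)\le\beta_t+\nu_t(O_t(\theta))$.
\end{lemma}

\begin{lemma}\label{lem:det}
Fix $\D_{t-1}$ and at most $n$ orthonormal vectors $e_k$. Draw the inputs of wave $t$ as in Algorithm 1, and draw $\theta'\sim q_{t-1}$ independently. Then $O_t(\theta')$ has probability at most $\kappa$.
\end{lemma}

The difficulty is that an adaptive competitor's vectors depend on the true parameter, whereas Lemma~\ref{lem:det} needs an independent $\theta'$. The last lemma removes this dependence in two situations. All definitions apply equally to an initial segment of the transcript.

\begin{lemma}\label{lem:wave}
\begin{enumerate}
\item[(a)] Let $X^-$ be an initial segment of $X$, possibly all of it, that determines every vector measured in $X$. For each event $C\in\G_{t-1}$,
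\[
\E[\one_C\,s_t(X)]\le\E[\one_C\,s_{t-1}(X^-)]+\varepsilon+\kappa .
\]
\item[(b)] For $B\ge1$, let $C_t=\{q_t(\theta)\le B\,q_{t-1}(\theta)\}$. Then
\[
\E[\one_{C_t}\,s_t(X)]\le2\varepsilon+2\sqrt{B\kappa}.
\]
\end{enumerate}
\end{lemma}

By (a), if the emulator can reproduce $t-1$ of the competitor's waves, then after one more wave it can reproduce $t$ of them. This gives Theorem~\ref{thm:same}. By (b), each wave either multiplies the posterior density at the true parameter by $B$ or makes the whole competitor reproducible. By (a) with $X^-=X$, the second outcome persists through later waves. The first outcome is unlikely to occur $T$ times in a row, which gives Theorem~\ref{thm:trade}.

\section{Benchmark with the Exponential Kernel}\label{sec:lower}

The exponent $\I/T$ is attained by a standard emulator with one parameter. Let $\mathcal X=\{1,2,3\}$, with one field observation at each point, and let $p$ be uniform on $[0,1]$. Let $\eta(1,\cdot)$, $\eta(2,\cdot)$, and $\eta(3,\cdot)$ be independent centered GPs with covariance $e^{-|\theta-\theta'|}$, the Mat\'ern kernel of smoothness $1/2$. Take $\y=0$ and independent ${\rm N}(0,\sigma^2)$ errors with $\sigma\le1/2$. Write $\tau=\log(1/\sigma)$. Here $\Lambda=\frac32\log(1+\sigma^{-2})$, $K=1/\sigma$, and $v=\sqrt3$, so $A=O(\tau)$ for fixed $\delta$.

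\begin{theorem}\label{thm:lower}
In this model the following hold, with an absolute constant $c>0$.
\begin{enumerate}
\item[(a)] The value $\I=2\tau+36/\delta$ satisfies \eqref{eq:I}.
\item[(b)] A sequential design with at most $\tau^7$ runs has $\E\TV(\pi_\eta,\hat\pi)\to0$ as $\sigma\to0$.
\item[(c)] Let $T\ge1$ and $1\le m\le c\,T^{-5/2}\sigma^{-2/T}$. Every design with $T$ waves of at most $m$ runs each, followed by any estimate $\hat\pi$, has $\E\TV(\pi_\eta,\hat\pi)>1/2$.
\end{enumerate}
\end{theorem}

Fix $T$ and a target error in $(0,1/2)$. By Theorems~\ref{thm:trade} and~\ref{thm:lower}, the least number of runs that reaches the target in $T$ waves is
\[
\sigma^{-2/T+o(1)}=e^{(1+o(1))\I/T},
\]
while a sequential design needs only $e^{o(\I)}$ runs. Hence $e^{\I/T}$ cannot be replaced by $e^{c'\I/T}$ with $c'<1$, for any algorithm. Part (c) also shows that a number of runs polynomial in $A$ requires $T\ge c''\I/\log A$ waves, where $c''>0$ depends on the polynomial and the target. This matches the bound stated after Theorem~\ref{thm:trade}.

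\section{Conclusion}\label{sec:conc}

For every GP prior, sampling from the emulated posterior is near-optimal in any number of waves. A better acquisition function can save at most a polynomial factor. Additional waves can save an exponential factor, and the worst-case price of using only $T$ of them is $e^{\I/T}$.

The results have limits. They concern Bayes risk under a GP prior with a fixed kernel, so estimated kernel hyperparameters and stochastic simulators are not covered. We count simulator runs and assume exact sampling from $q_t$. The tolerance $\delta$ is additive, and we do not claim that the polynomial factors are sharp. Within those factors a criterion such as EIVAR may save a great deal in practice. Adding its runs to those of Algorithm 1 preserves the guarantees.

\appendix
\section{Supplementary Material}
\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:red}}

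Define $\model'$, $L'$, and $Z'$ from $g'$ as $\model$, $L$, and $Z$ are defined from $g$. Since $2(1-\sqrt{1-\alpha})\le2\alpha$, we have $\E_0|\model(\theta)-\model'(\theta)|^2\le2\alpha v^2$. Hence
\[
\omega:=e^\Lambda K\,\E_0|\model(\theta)-\model'(\theta)|\le e^\Lambda Kv\sqrt{2\alpha}\le\delta/8 .
\]

\emph{Decisions.} Let the competitor's rule $a(\cdot)$ have expected loss $R$ when it measures $g$. Under $\Pb_0$, the processes $g$ and $g'$ have the same law, so
\[
R=e^\Lambda\E_0\big[L'(\theta)\,\ell(a(X),\theta,\model'(\theta))\big].
\]
The product $\psi\ell$ is $2K$-Lipschitz, so $\E\,\ell(a(X),\theta,\model(\theta))\le R+2\omega$. Now draw $\tilde X$ from $\gamma_T$, using only $\D_T$ and fresh randomness. The laws of $(\theta,\model(\theta),\D_T,X)$ and $(\theta,\model(\theta),\D_T,\tilde X)$ are at total variation distance $\E s_T(X)$. The rule $a(\tilde X)$ therefore has expected loss at most $R+2\omega+3\delta/8\le R+\delta$.

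\emph{Posterior estimation.} Let $R$ now be the competitor's expected total variation error when it measures $g$. Writing $\|\cdot\|$ for the variation norm of a signed measure,
\[
R=\tfrac12e^\Lambda\E_0\|L'p-Z'\hat\pi(X)\|,\qquad
\E\TV(\pi_\eta,\hat\pi(X))=\tfrac12e^\Lambda\E_0\|Lp-Z\hat\pi(X)\| .
\]
The two norms differ by at most $2\int|L-L'|\,dp$. Thus $\E\TV(\pi_\eta,\hat\pi(X))\le R+\omega$.

Let $q^+=\E[\pi_\eta\mid\D_T,X]$, which is the law of $\theta$ given $(\D_T,X)$. By convexity, $\E\TV(q^+,\hat\pi(X))\le\E\TV(\pi_\eta,\hat\pi(X))$. Hence $\E\TV(\pi_\eta,q^+)\le2(R+\omega)$.

Finally, let $\lambda_T=\Pb(X\in\cdot\mid\D_T)$. Given $\D_T$, the law of $(\theta,X)$ is within $\E[s_T(X)\mid\D_T]$ of $q_T\otimes\gamma_T$. Taking marginals, $\lambda_T$ is within the same distance of $\gamma_T$. So the law of $(\theta,X)$ is within twice that distance of $q_T\otimes\lambda_T$, which gives $\E\TV(q^+,q_T)\le2\E s_T(X)$. Altogether,
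\[
\E\TV(\pi_\eta,q_T)\le2R+2\omega+3\delta/4\le2R+\delta. \tag*{\qed}
\]

\subsubsection{Proof of Lemma~\ref{lem:tv}}

Condition on $\theta$ and $\D_t$, and write $U=U_t(\theta)$. Under $\Pb_0$, the restriction of $G$ to the range of $Q_t$ is isonormal and independent of the competitor's seed. Apply Gram--Schmidt to $Q_t\tilde e_1,Q_t\tilde e_2,\dots$ to obtain $f_1,f_2,\dots$. The vector $f_k$ is determined before the $k$th outcome, and observing that outcome is equivalent to observing $\xi_k=G(f_k)$. Under $\gamma_t$, each $\xi_k$ is standard normal given the past.

Define $u\in U$ by $\langle u,h\rangle=G(h)$ for $h\in U$. Under $\Pb_0$ it is standard normal on $U$, and knowing $u$ is equivalent to knowing $\model(\theta)$. The density \eqref{eq:P} is $\G_t$-measurable, so $\nu_t$ is the $\Pb_0$-law of $X$ given $u$.

Let $N$ be the number of measurements in the stopped transcript, and put
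\[
b_k=P_Uf_k,\qquad Y=\sum_{k\le N}\xi_kb_k,\qquad \Delta=\sum_{k\le N}b_kb_k^\top .
\]
The stopping rule gives $\tr\Delta\le w\le1/2$. The event $\{k\le N\}$ and the vector $b_k$ are determined before $\xi_k$. Hence $\E_{\gamma_t}Y=0$ and $\E_{\gamma_t}|Y|^2=\E_{\gamma_t}\tr\Delta\le w$.

Under $\Pb_0$, the law of $u$ given the stopped transcript is ${\rm N}(Y,\Id-\Delta)$. By Bayes' rule, $d\nu_t/d\gamma_t$ on the stopped transcript is the ratio of the ${\rm N}(Y,\Id-\Delta)$ and ${\rm N}(0,\Id)$ densities at $u$. Holding $u$ fixed, the Kullback--Leibler divergence between the laws of the stopped transcript satisfies
\begin{align*}
2\,{\rm KL}(\gamma_t\,\|\,\nu_t)&=\E_{\gamma_t}\big[\log\det(\Id-\Delta)+(u-Y)^\top(\Id-\Delta)^{-1}(u-Y)\big]-|u|^2\\
&\le\frac{|u|^2+w}{1-w}-|u|^2\le2w(|u|^2+1).
\end{align*}
Pinsker's inequality gives the first claim with $\beta_t=\{w(|u|^2+1)/2\}^{1/2}$, once we bound $\E\beta_t$. Since $\dim U\le d$, we have $\E_0e^{|u|^2/4}\le2^{d/2}$. By \eqref{eq:P}, $\E e^{|u|^2/4}\le e^\Lambda2^{d/2}$. Jensen's inequality gives $\E|u|^2+1\le4\Lambda+2d\log2+1\le4A$, and then $\E\beta_t\le\sqrt{2Aw}=\varepsilon$.

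For any event $F$ of the full transcript, $F\setminus O_t(\theta)$ is determined by the stopped transcript. Hence $\nu_t(F)-\gamma_t(F)\le\beta_t+\nu_t(O_t(\theta))$, which proves the second claim. \qed

\subsubsection{Proof of Lemma~\ref{lem:det}}

Draw $\theta_1,\dots,\theta_{m+1}$ independently from $q_{t-1}$. Let $Q^j$ be the projection defined like $Q_t$ from the inputs of $\D_{t-1}$, any optional further runs, and the runs at $\theta_1,\dots,\theta_j$. Define $U^j(\cdot)$ and $V^j$ accordingly.

Let $F_j$ have columns $Q^j\tilde e_k$, and let $\Gamma_j=F_j^*F_j$ be their Gram matrix. All runs lie in $H\oplus\{0\}$, so $Q^j$ leaves the second components $\sqrt\alpha\,e_k$ unchanged. Therefore $\alpha\Id\preceq\Gamma_j\preceq\Id$.

With $P=P_{U^j(\theta_{j+1})}$, we have $Q^{j+1}=Q^j-P$ and $\Gamma_{j+1}=\Gamma_j-F_j^*PF_j$. Since $P_{V^j}=F_j\Gamma_j^{-1}F_j^*$,
\[
\log\det\Gamma_j-\log\det\Gamma_{j+1}=-\log\det\big(\Id-\Gamma_j^{-1/2}F_j^*PF_j\Gamma_j^{-1/2}\big)\ge\tr(PP_{V^j}).
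\]
Summing over $j=1,\dots,m$ gives
\[
\sum_{j=1}^m\tr\big(P_{U^j(\theta_{j+1})}P_{V^j}\big)\le n\log(1/\alpha)\le2An .
\]
The $j$th term has the law of $o_t(\theta')$ given $M_t=j$. As $M_t$ is uniform, the mean of $o_t(\theta')$ is at most $2An/m$. Markov's inequality bounds the probability of $O_t(\theta')$ by $2An/(mw)=\kappa$. \qed

\subsubsection{Proof of Lemma~\ref{lem:wave}}

By Lemma~\ref{lem:tv}, every $C\in\G_t$ satisfies
\begin{equation}\label{eq:basic}
\E[\one_Cs_t(X)]\le\varepsilon+\Pb(C\cap O_t(\theta)).
\end{equation}
The inputs of wave $t$ are drawn with fresh randomness. Given $\D_{t-1}$, they are therefore independent of $(\theta,\model(\theta),X)$ under $\Pb$.

\emph{Part (a).} The event $O_t(\theta)$ is determined by $\theta$, $\D_{t-1}$, the inputs of wave $t$, and $X^-$. Replace the law of $X^-$ given $\G_{t-1}$ by its $\Pb_0$-law given $\D_{t-1}$. This changes $\Pb(C\cap O_t(\theta))$ by at most $\E[\one_Cs_{t-1}(X^-)]$. After the replacement, $\theta$, $X^-$, and the inputs are independent given $\D_{t-1}$, and $\theta\sim q_{t-1}$. Lemma~\ref{lem:det} then bounds the probability of $O_t(\theta)$ by $\kappa$. Now apply \eqref{eq:basic}.

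\emph{Part (b).} Let $\lambda_t=\Pb(X\in\cdot\mid\D_t)$. Under both $\Pb$ and $\Pb_0$, the $k$th outcome is normal with variance $\alpha$ given $g$, $\D_t$, the seed, and the earlier outcomes. So $\gamma_t$ and $\lambda_t$ are equivalent measures. Let $R_k$ be $d\gamma_t/d\lambda_t$ restricted to the seed and the first $k$ outcomes. Under $\lambda_t$ this is a positive martingale with $R_0=1$. Doob's maximal inequality gives
\[
\Pb\big(\max_kR_k>1/\zeta\big)\le\zeta\qquad\text{for }\zeta>0 .
\]

Given $\theta$ and $\D_t$, let $N$ be the length of the stopped transcript, and put $F=O_t(\theta)\cap\{R_N\le1/\zeta\}$. This event is determined by the stopped transcript, and $N$ is a bounded stopping time. By Lemma~\ref{lem:tv} and a change of measure at time $N$,
\[
\nu_t(F)\le\beta_t+\gamma_t(F)\le\beta_t+\lambda_t(O_t(\theta))/\zeta .
\]
Consequently,
\[
\Pb(C_t\cap O_t(\theta))\le\zeta+\varepsilon+\zeta^{-1}\E\big[\one_{C_t}\lambda_t(O_t(\theta))\big].
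\]
Given $\D_t$, the parameter has density $q_t$, and $q_t(\theta)\le Bq_{t-1}(\theta)$ on $C_t$. The last expectation is therefore at most
\[
B\,\E\int\lambda_t(O_t(\theta'))\,q_{t-1}(\theta')\,p(d\theta')
=B\,\E\int\one_{O_t(\theta')}\,q_{t-1}(\theta')\,p(d\theta')\le B\kappa .
\]
The final step is Lemma~\ref{lem:det}, applied conditionally on $\D_{t-1}$ and $X$. Take $\zeta=\sqrt{B\kappa}$ and apply \eqref{eq:basic}. \qed

\subsubsection{Proof of Theorem~\ref{thm:same}}

Take $\varepsilon=\delta/(6T)$, so that the bound on $m$ gives $\kappa\le\varepsilon$. Let $X^{(t)}$ be the competitor's transcript through its $t$th wave. Then $X^{(0)}$ is the seed alone, so $s_0(X^{(0)})=0$. The segment $X^{(t-1)}$ determines every vector measured in $X^{(t)}$. Lemma~\ref{lem:wave}(a), with $C$ the sure event, gives
\[
\E s_t(X^{(t)})\le\E s_{t-1}(X^{(t-1)})+2\varepsilon .
\]
Hence $\E s_T(X)\le2T\varepsilon=\delta/3$, and Lemma~\ref{lem:red} applies. \qed

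\subsubsection{Proof of Theorem~\ref{thm:trade}}

Take $\varepsilon=\delta/(48T)$, so that $B\kappa\le\varepsilon^2$ and $\kappa\le\varepsilon$. Let $W_t=C_1\cup\dots\cup C_t\in\G_t$, with $W_0=\emptyset$. Apply Lemma~\ref{lem:wave}(a) with $X^-=X$ and $C=W_{t-1}$, and apply Lemma~\ref{lem:wave}(b) on $C_t$. This gives
\[
\E[\one_{W_t}s_t(X)]\le\E[\one_{W_{t-1}}s_{t-1}(X)]+6\varepsilon .
\]
Therefore $\E s_T(X)\le\delta/8+\Pb(W_T^c)$.

On $W_T^c$, we have $q_T(\theta)/q_0(\theta)>B^T=8e^{\I}/\delta$. So either $\pi_\eta(\theta)>e^{\I}$, which has probability at most $\delta/8$, or
\[
\Xi:=\frac{q_T(\theta)}{q_0(\theta)\,\pi_\eta(\theta)}>\frac8\delta .
\]
Given $g$ and $\D_T$, the parameter has density $\pi_\eta$. Also $\E q_T(\theta')=q_0(\theta')$ for $p$-almost every $\theta'$. Thus
\[
\E\,\Xi\le\int_{\{q_0>0\}}\frac{\E q_T(\theta')}{q_0(\theta')}\,p(d\theta')\le1 .
\]
Markov's inequality gives $\Pb(W_T^c)\le\delta/4$. Hence $\E s_T(X)\le3\delta/8$, and Lemma~\ref{lem:red} applies. \qed

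\subsubsection{Proof of Theorem~\ref{thm:lower}}

Under $\Pb$, the parameter $\theta$ is uniform and $\model(\theta)\sim{\rm N}(0,\frac{\sigma^2}{1+\sigma^2}\Id)$ independently of it. Given these, the path continues to the left and to the right as independent Ornstein--Uhlenbeck processes. Given $\theta$, the coordinates of $\model$ at distance $h\le1$ from $\theta$ are thus independent centered normals with variance $V(h)$, where
\begin{equation}\label{eq:V}
h/2\le1-e^{-2h}\le V(h)\le2h+\sigma^2 .
\end{equation}

\emph{Part (a).} Take an interval of length $\sigma^2$ in $[0,1]$ with endpoint $\theta$. Let $Y$ be the average of $|\model|^2/(2\sigma^2)$ over it. Jensen's inequality gives $Z\ge\sigma^2e^{-Y}$, and \eqref{eq:V} gives $\E Y\le9/2$. Hence
\begin{equation}\label{eq:Z}
\Pb(Z<\sigma^2e^{-x})\le\frac{9}{2x}\qquad(x>0).
\end{equation}
Since $\pi_\eta\le1/Z$, the choice $x=36/\delta$ proves (a).

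\emph{Part (b).} Let $r_0$ be the power of two in $[\sigma^2/\tau^4,2\sigma^2/\tau^4)$. Under $\Pb_0$, the oscillation of $\model$ on an interval of length $r$ has mean $O(\sqrt r)$ and Gaussian tails at scale $\sqrt r$. By a union bound there is an absolute constant $C$ such that, for small $\sigma$, the following event has $\Pb_0$-probability at least $1-\sigma^4$: on every dyadic interval of length $r\ge r_0$, the oscillation is at most $C\sqrt{r\tau}$. Since $e^\Lambda=O(\sigma^{-3})$, its $\Pb$-probability tends to one.

Start from $[0,1]$. For each current interval, of length $r$ and left endpoint $a$, evaluate $\model(a)$. Discard the interval if
\[
|\model(a)|>\rho_r:=C\sqrt{r\tau}+3\sigma\sqrt\tau .
\]
Otherwise bisect it, unless $r=r_0$. Set $\hat L=L(a)$ on each surviving interval of length $r_0$, and $\hat L=0$ elsewhere. Let $\hat\pi\propto\hat L$.

On the event above, $L\le\sigma^{9/2}$ on discarded intervals. On surviving intervals of length $r_0$, we have $|\model(a)|=O(\sigma\tau^{1/2})$ and the oscillation is $O(\sigma\tau^{-3/2})$, so $|\log L-\log\hat L|=O(1/\tau)$. Thus $\int|L-\hat L|\,dp\le O(Z/\tau)+\sigma^{9/2}$. By \eqref{eq:Z}, $Z\ge\sigma^3$ with probability tending to one. Therefore $\E\TV(\pi_\eta,\hat\pi)\to0$.

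By \eqref{eq:V}, a grid point at distance $h$ from $\theta$ has $|\model|\le\rho_r$ with probability $O(\min\{1,(\rho_r^2/h)^{3/2}\})$. Summing over the grid of spacing $r$ gives $O(1+\rho_r^2/r)=O(\tau^5)$ survivors in expectation. There are $O(\tau)$ levels, so the expected number of runs is $O(\tau^6)$. Halting after $\tau^7$ runs changes the expected error by $O(1/\tau)$.

\emph{Part (c).} We first show that the posterior is concentrated. For $h=|\theta'-\theta|$,
\[
\E[L(\theta')\mid\theta]=\Big(\frac{\sigma^2}{\sigma^2+V(h)}\Big)^{3/2}\le\Big(\frac{2\sigma^2}{h}\Big)^{3/2}.
\]
Let $S_*=[\theta-c_0\sigma^2,\theta+c_0\sigma^2]$. Integrating this bound outside $S_*$ and using \eqref{eq:Z} gives $\E\pi_\eta(S_*^c)\le9/(2x)+12e^x/\sqrt{c_0}$. Take $x=72$ and fix an absolute constant $c_0$ so large that $\E\pi_\eta(S_*)\ge7/8$.

Let $c_1\ge1$ be an absolute constant chosen below, and put $b=\lfloor(c_1\sigma^2)^{-1/T}\rfloor$. If $c\le1/(2c_1)$, the hypothesis on $m$ gives $b\ge2$ and $b\ge\sigma^{-2/T}/(2c_1)$. For $0\le t\le T$, divide $[0,1]$ into cells of length $r_t=b^{-t}\ge c_1\sigma^2$. Let $J_t$ be the cell containing $\theta$. Let $\mathcal F_t$ be generated by $J_t$, the path outside the interior of $J_t$, and the design's seed. We claim that, for an absolute constant $C_1$, every set $S$ determined by $\mathcal F_t$ with length at most $\rho\,r_t$ satisfies
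\begin{equation}\label{eq:spread}
\Pb(\theta\in S)\le C_1\rho^{2/5}.
\end{equation}

To prove this, fix $J_t$, write $r=r_t$, and let $0<\zeta\le1/2$. Suppose that $\theta$ is at distance $h\in[\zeta r,(1-\zeta)r]$ from the left end of $J_t$. For each of the three coordinates, the two endpoint values are centered normal with covariance $\Gamma$, where
\[
\operatorname{diag}\big(h/2,(r-h)/2\big)\preceq\Gamma\preceq4r\,\Id .
\]
The lower bound comes from conditioning on $\model(\theta)$. The upper bound follows from $\tr\Gamma\le2r+2\sigma^2$. Hence $\det\Gamma\ge\zeta r^2/8$, and the six endpoint values have density at most $(128/\zeta)^{3/2}$ times the ${\rm N}(0,4r\Id)$ density.

By the Markov property, the law of the outside path given these values does not depend on $\theta\in J_t$. So for these $\theta$, the law of the outside path is at most $(128/\zeta)^{3/2}$ times one fixed probability law. Since $\theta$ is uniform on $J_t$,
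\[
\Pb(\theta\in S)\le2\zeta+(128/\zeta)^{3/2}\rho .
\]
Taking $\zeta=\rho^{2/5}$ proves \eqref{eq:spread}; the claim is trivial when this value exceeds $1/2$.

Let $E_t$ be the event that no run in waves $1,\dots,t$ has its parameter in the interior of $J_t$. Consider the design with every request inside $J_{t-1}$ answered by zero. Its inputs in wave $t$ are $\mathcal F_{t-1}$-measurable, and on $E_{t-1}$ they are the true inputs. They meet the interiors of at most $m$ cells of length $r_t$. On $E_{t-1}\setminus E_t$, the parameter lies in one of those cells. So \eqref{eq:spread} with $\rho=m/b$ gives
\[
\Pb(E_T^c)\le TC_1(m/b)^{2/5}\le C_1(2c_1c)^{2/5}.
\]

Finally, draw $\hat\theta$ from $\hat\pi$, including the required randomness in the seed. On $E_T$, it agrees with an $\mathcal F_T$-measurable variable. Applying \eqref{eq:spread} to the interval of radius $c_0\sigma^2$ around that variable gives
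\[
\E\hat\pi(S_*)=\Pb(|\hat\theta-\theta|\le c_0\sigma^2)\le C_1(2c_1c)^{2/5}+C_1(2c_0/c_1)^{2/5}.
\]
Choose $c_1$ large and then $c$ small, so that each term is at most $1/8$. Then
\[
\E\TV(\pi_\eta,\hat\pi)\ge\E\pi_\eta(S_*)-\E\hat\pi(S_*)\ge5/8>1/2. \tag*{\qed}
\]

\end{document}
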